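\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{The spectrum and the Brown support of free sums and products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{46L54, 60B20}
\keywords{Free probability, Brown measure, spectrum, subordination, free multiplicative Brownian motion}

\begin{abstract}
Let $x$ and $y$ be freely independent non-scalar elements of a tracial von Neumann algebra, not necessarily normal, and let $a=x+y$ or $a=xy$. We show that a point lies outside the support of the Brown measure of $a$ exactly when $\tr[|a-\lambda|^{-2}]$ is bounded for $\lambda$ near that point. We also determine the spectrum of $a$ in terms of this support and two subordination functions.

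It follows that the spectrum of $x+iy$ equals the support of its Brown measure for all free self-adjoint $x$ and $y$. We also compute both sets for the free multiplicative Brownian motion with an arbitrary initial condition.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper describes the spectrum and the support of the Brown measure (the \emph{Brown support}) of the sum and of the product of two arbitrary freely independent elements. The general result is Theorem \ref{main.thm}. We apply it to sums of normal elements and to free multiplicative Brownian motions.

Our starting point is the work of Hall and Ho \cite{HH}. With $S$ the regularized log potential of $a$, they show that $\lambda$ is outside the spectrum if and only if $\partial S/\partial\varepsilon$ continues analytically through $\varepsilon=0$. Using a PDE for $S$, they deduce that the spectrum equals the Brown support in two families. The first is $x+g$, with $g$ elliptic and with the same equality assumed for $x$. The second is $ub_{t,\gamma}$, with $u$ unitary and $b_{t,\gamma}$ a free multiplicative Brownian motion. For $xb_{t,\gamma}$ with $x\geq0$, they leave both sets undetermined.

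Equality has since been proved for bounded freely infinitely divisible $R$-diagonal elements by Kitagawa--Popa--Zhong \cite{KPZ}, and for an example of the form $x+iy$ with $y$ free Poisson by Lehner--Nica--Szpojankowski--Zhong \cite{LNSZ}. Collins--Kitagawa--Miyagawa--Yuan--Zhong \cite{CKMYZ} prove it for all polynomials in free semicircular elements, building on Miyagawa \cite{Miy}. In each of these results, at least one variable has a special distribution. For general free sums, Lehner \cite{Leh} gave a sufficient condition for invertibility, based on a factorization of Haagerup \cite{Haa}.

We make no assumption on the distribution of either variable. We show that a projective form of Lehner's condition is necessary as well as sufficient, and that harmonicity of the log potential already forces the resolvent to be locally bounded in $L^2$. For a large class of variables, the analytic extension required in \cite{HH} can therefore be replaced by mere finiteness of $\partial S/\partial\varepsilon$ at $\varepsilon=0^+$ (Corollary \ref{regular.cor}). The applications include $x+iy$ for all free self-adjoint $x,y$ (Theorem \ref{add.thm}) and $xb_{t,\gamma}$ for all $x$ (Theorem \ref{mult.thm}). We do not treat general polynomials, so our results neither contain nor follow from those of \cite{CKMYZ}.

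Several ideas in the proof have precedents. The passage from harmonicity to an $L^2$ inverse, and then to a bounded inverse, is also the plan of \cite{CKMYZ}, where the tool is the semicircular Dyson equation. Our equilibrium equations are an unregularized form of the matrix subordination equations of \cite{BMS,BSS}. Lemma \ref{det.lem} is modeled on determinant formulas such as that of Bercovici--Zhong \cite{BZ} for an $R$-diagonal summand. Section \ref{resolvent.sec} adapts the recursive analysis of Green functions on trees (see \cite{FTS}). The key additional step is the strict positivity in Lemma \ref{density.lem}.

\section{A general result characterizing the spectrum}

\subsection{Brown measure and the $L^2$ spectrum}

Let $(\mathcal A,\tr)$ be a von Neumann algebra with a faithful normal tracial state, and write $\|c\|_2^2=\tr[c^*c]$. Freeness always means $*$-freeness. For $a\in\mathcal A$, put
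\[
S(\lambda,\varepsilon)=\tr[\log(|a-\lambda|^2+\varepsilon)],\qquad s(\lambda)=\lim_{\varepsilon\to0^+}S(\lambda,\varepsilon).
\]
Both functions are subharmonic in $\lambda$, and the \textbf{Brown measure} is $\Br_a=\frac1{4\pi}\Delta s$. We use the following facts from \cite{Brown}. The measure $\Br_a$ is a probability measure on $\sigma(a)$ with log potential $s$ and holomorphic moments $\tr[a^n]$. Every eigenvalue of $a$ is an atom of $\Br_a$. The Fuglede--Kadison determinant $\exp\tr[\log|\cdot|]$ is multiplicative, and factors over the diagonal of a triangular operator matrix.

Define
\[
N_a(\lambda)=\lim_{\varepsilon\to0^+}\frac{\partial S}{\partial\varepsilon}(\lambda,\varepsilon)=\tr[|a-\lambda|^{-2}]\in(0,\infty].
\]
This is finite if and only if $(\lambda-a)r=1$ for some $r\in L^2(\mathcal A)$. In that case $\lambda-a$ is injective, and $r$ is its inverse among affiliated operators. Following \cite{HK}, the \textbf{$L^2$ spectrum} $\sigma_2(a)$ is the set of points having no neighborhood on which $N_a$ is bounded.

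\begin{theorem}[{Zhong \cite[Theorem 4.6]{Zhong}}]\label{zhong.thm}
If $N_a$ is finite on an open set, that set is disjoint from $\supp\Br_a$.
\end{theorem}

Thus $\supp\Br_a\subset\sigma_2(a)\subset\sigma(a)$. We need two elementary lemmas.

\begin{lemma}\label{holo.lem}
Suppose $a(\lambda)\in\mathcal A$ is holomorphic and $a(\lambda)^{-1}$ is locally bounded in $L^2$. Then $a(\lambda)^{-1}$ is holomorphic with values in $L^2$. In particular, isolated points of $\sigma(a)$ belong to $\sigma_2(a)$.
\end{lemma}

\begin{proof}
By the resolvent identity, the inverse is continuous in $L^1$, hence weakly continuous in $L^2$. The same identity then shows that $\tr[c\,a(\lambda)^{-1}]$ is complex differentiable for each $c\in\mathcal A$. With local boundedness, this gives holomorphy. At an isolated point of $\sigma(a)$ outside $\sigma_2(a)$, the Riesz idempotent would vanish by Cauchy's theorem, which is impossible.
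\end{proof}

\begin{lemma}\label{sub.lem}
Let $D$ be a closed disk disjoint from $\supp\Br_a$. If $N_a$ is bounded on $\partial D$, or if $N_a^{1/2}$ is integrable on $D$, then the interior of $D$ is disjoint from $\sigma_2(a)$.
\end{lemma}

\begin{proof}
Since $s$ is harmonic near $D$, the function
\[
u_\varepsilon(\lambda)=\varepsilon^{-1}(S(\lambda,\varepsilon)-s(\lambda))=\varepsilon^{-1}\tr[\log(1+\varepsilon|a-\lambda|^{-2})]
\]
is continuous, nonnegative and subharmonic there. It increases to $N_a$ as $\varepsilon\downarrow0$, so the first case follows from the maximum principle.

For the second case we use a classical argument of Hardy--Littlewood type. Let $d$ be the distance to $\partial D$, and let $z$ maximize $d^4u_\varepsilon$ on $D$. On the disk of radius $d(z)/2$ about $z$, we have $u_\varepsilon\leq16u_\varepsilon(z)$. The sub-mean-value inequality gives
\[
u_\varepsilon(z)\leq\frac{16\,u_\varepsilon(z)^{1/2}}{\pi d(z)^2}\int_DN_a^{1/2}.
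\]
Hence $d^4u_\varepsilon$ is bounded on $D$ independently of $\varepsilon$.
\end{proof}

\subsection{Splittings}

Let $x$ and $y$ be free and non-scalar. We treat two cases together:
\[
a=x+y,\quad\Lambda=\C;\qquad\text{or}\qquad a=xy,\quad\Lambda=\C\setminus\{0\}.
\]
Little is lost by omitting the origin, since $xy$ is invertible exactly when $x$ and $y$ are.

A \textbf{splitting} at $\lambda\in\Lambda$ is an identity of polynomials
\begin{equation}\label{split}
\lambda-X-Y\ \ (\text{respectively, }\lambda-XY)\ =\ p_1(X)p_2(Y)-q_1(X)q_2(Y),
\end{equation}
with $p_j,q_j$ of degree at most one, such that $p_1(x)$ and $p_2(y)$ have inverses in $L^2$ and
\[
\xi_1=q_1(x)p_1(x)^{-1},\qquad\xi_2=q_2(y)p_2(y)^{-1}
\]
have trace zero. We identify splittings that differ only by rescaling the four polynomials. Put
\[
V=\|\xi_1\|_2^2\,\|\xi_2\|_2^2,
\]
and let $\omega_j\in\C\cup\{\infty\}$ be the root of $p_j$, with $\omega_j=\infty$ if $p_j$ is constant. A splitting gives the factorization
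\begin{equation}\label{factor}
\lambda-a=p_1(x)(1-\xi_1\xi_2)p_2(y).
\end{equation}

For example, suppose that $(\omega_1-x)^{-1}$ and $(\omega_2-y)^{-1}$ lie in $L^2$ and have the same trace $G\neq0$. Then there is an additive splitting at $\lambda=\omega_1+\omega_2-1/G$, with
\begin{equation}\label{haagerup}
\xi_1=G^{-1}(\omega_1-x)^{-1}-1,\qquad\xi_2=G^{-1}(\omega_2-y)^{-1}-1.
\end{equation}
This is the factorization used in \cite{Haa,Leh}.

\subsection{The main result}

\begin{theorem}\label{main.thm}
Let $x$ and $y$ be free non-scalar elements, and let $a=x+y$ or $a=xy$.
\begin{enumerate}
\item We have $\supp\Br_a=\sigma_2(a)$.
\item For $\lambda\in\Lambda$, we have $N_a(\lambda)<\infty$ if and only if there is a splitting at $\lambda$ with $V<1$. Such a splitting is unique.
\item When it exists, $\lambda\notin\sigma(a)$ if and only if $\omega_1\notin\sigma(x)$ and $\omega_2\notin\sigma(y)$.
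\item The roots $\omega_1,\omega_2$ are holomorphic maps from $\Lambda\setminus\supp\Br_a$ to the Riemann sphere, and within $\Lambda$,
\[
\sigma(a)=\supp\Br_a\,\cup\,\omega_1^{-1}(\sigma(x))\,\cup\,\omega_2^{-1}(\sigma(y)).
\]
On any component where $\omega_1$ is nonconstant, it omits $\supp\Br_x$. The same holds for $\omega_2$ and $\supp\Br_y$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{proof.sec}. Call an element $x$ \textbf{$L^2$-regular} if $N_x=\infty$ at every point of $\sigma(x)$. Algebraic elements and Haar unitaries are $L^2$-regular. So are polynomials in free semicircular elements, by \cite[Theorem 1.1]{Miy}.

\begin{corollary}\label{regular.cor}
If $x$ and $y$ are also $L^2$-regular, then so is $a$. Moreover,
\[
\sigma(a)=\{\lambda\mid N_a(\lambda)=\infty\}=\supp\Br_a.
\]
\end{corollary}

\begin{proof}
Suppose $N_a(\lambda)<\infty$. If $\lambda\in\Lambda$, regularity gives $\omega_1\notin\sigma(x)$ and $\omega_2\notin\sigma(y)$, so $\lambda\notin\sigma(a)$. If $a=xy$ and $\lambda=0$, then $x^{-1}=ya^{-1}$ and $y^{-1}=a^{-1}x$ are in $L^2$, hence bounded. Now use Point (1).
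\end{proof}

\section{Applications}

\subsection{Additive case}

Write $G_x(z)=\tr[(z-x)^{-1}]$. We call $G_x$ \textbf{flat} if it equals a nonzero constant on some nonempty open subset of $\C\setminus\sigma(x)$. This cannot happen if $\C\setminus\sigma(x)$ is connected, since $G_x$ vanishes at infinity.

\begin{theorem}\label{add.thm}
Let $x,y$ be free and non-scalar, with $\sigma(x)=\supp\Br_x$ and $\sigma(y)=\supp\Br_y$. Assume that
\begin{enumerate}
\item[(a)] $x$ is $L^2$-regular or $G_y$ is not flat, and
\item[(b)] $y$ is $L^2$-regular or $G_x$ is not flat.
\end{enumerate}
Then $\sigma(x+y)=\supp\Br_{x+y}$. In particular, $\sigma(x+iy)=\supp\Br_{x+iy}$ for all free self-adjoint $x$ and $y$.
\end{theorem}

An elliptic element is $L^2$-regular, and its spectrum and Brown support are a filled ellipse or a segment. So Theorem \ref{add.thm} contains \cite[Theorem 3.3]{HH}. Conditions (a) and (b) cannot simply be dropped, even for normal elements.

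\begin{example}\label{sharp.ex}
Let $x\geq0$ have density proportional to $u^3$ on $[0,8/3]$. Let $y$ be a unitary, free from $x$, with law $(1+\cos\vartheta)\,d\vartheta/2\pi$. Then $2$ is in the spectrum of $x+y$ but not in its Brown support.
\end{example}

\subsection{Multiplicative case}

Fix $t>0$ and $|\gamma|\leq t$. Let $w(r)$ be an elliptic Brownian motion with $\tr[w(r)^*w(r)]=tr$ and $\tr[w(r)^2]=\gamma r$. As in \cite{HH2,HH}, the \textbf{free multiplicative Brownian motion} $b=b_{t,\gamma}$ is the value at $r=1$ of the solution of
\begin{equation}\label{sde}
db(r)=b(r)\Bigl(i\,dw(r)-\frac\gamma2\,dr\Bigr),\qquad b(0)=1.
\end{equation}
It is invertible.

For $z\neq0$ with $N_x(z)<\infty$, put $R=R_x(z)=z(z-x)^{-1}$ and
\[
T(z)=\frac{\log\|R\|_2^2-\log\|R-1\|_2^2}{\|R\|_2^2-\|R-1\|_2^2},\qquad f_\gamma(z)=z\exp\Bigl\{\gamma\Bigl(\frac12-\tr[R]\Bigr)\Bigr\}.
\]
The quotient takes its limiting value when the two norms agree. Put $T(z)=0$ if $N_x(z)=\infty$, and define
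\[
\Sigma_t=\{z\neq0\mid T(z)<t\},\qquad\mathcal T_t=\{z\neq0\mid T(z)>t\}.
\]
For $x\geq0$, these $T$, $f_\gamma$ and $\Sigma_t$ are those of \cite{EH} and \cite[Section 5.3]{HH}.

\begin{theorem}\label{mult.thm}
Let $x$ be any non-scalar element free from $b=b_{t,\gamma}$.
\begin{enumerate}
\item Every nonzero $z\notin\overline\Sigma_t$ satisfies $T(z)>t$, and $f_\gamma$ is injective on $\mathcal T_t$.
\item For $\lambda\neq0$,
\begin{align*}
\lambda\notin\sigma(xb)&\iff\lambda\in f_\gamma(\mathcal T_t\setminus\sigma(x)),\\
\lambda\notin\supp\Br_{xb}&\iff\lambda\in f_\gamma\bigl(\C\setminus(\overline\Sigma_t\cup\{0\})\bigr).
\end{align*}
\item If $\sigma(x)=\supp\Br_x$, for instance if $x$ is normal, then $\sigma(xb)=\supp\Br_{xb}$.
\end{enumerate}
\end{theorem}

Scalar $x$ is covered by \cite{HH}. For $x\geq0$, the theorem settles the points left open in \cite[Section 5.3]{HH}. There are no nonzero points outside $\overline\Sigma_t$ with $T=t$. Away from the origin, the spectrum and the Brown support both equal the set $D_{t,\gamma}$ of \cite{EH}, whose complement is $f_\gamma(\C\setminus\overline\Sigma_t)$.

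\subsection{Verification of Example \ref{sharp.ex}}

We have $\tr[x^{-1}]=1/2$ and $\tr[x^{-2}]=9/32$, while $G_y=-1/2$ on the open unit disk. So for $|\lambda-2|<1$, formula (\ref{haagerup}) gives a splitting with $G=-1/2$, $\omega_1=0$ and $\omega_2=\lambda-2$. At $\lambda=2$ we find $V=\frac18\cdot3$, so $V<1$ nearby. By Theorems \ref{main.thm}(2) and \ref{zhong.thm}, $2\notin\supp\Br_{x+y}$. But $\omega_1\in\sigma(x)$, so $2\in\sigma(x+y)$ by Theorem \ref{main.thm}(3).

\section{Proof of the main result}\label{proof.sec}

\subsection{Two graphs}

Let $\M_1\ni x$ and $\M_2\ni y$ be any free von Neumann subalgebras. We may assume that they generate $\mathcal A$. Put $H=L^2(\mathcal A)$ and $H_j=L^2(\M_j)\ominus\C$. Then $H$ is the orthogonal sum of $\C$ and the alternating tensor products of $H_1$ and $H_2$. An elementary tensor, or \emph{word}, is the product of its letters. Let $E_j$ be the conditional expectation onto $\M_j$, and let $E=\tr$. Both act entrywise on vectors and matrices.

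For $\lambda\in\Lambda$, define
\[
Z_1=\binom1x,\qquad\check Z=(-x,\ 1),\qquad Z_2=\binom1{\lambda-y}\ \text{ or }\ \binom y\lambda
\]
in the additive and multiplicative cases, respectively. Then $\check ZZ_2=\lambda-a$. Also $\partial_\lambda Z_2=\Gamma Z_2$, where $\Gamma$ is the matrix unit $e_{21}$ in the first case and $\lambda^{-1}e_{22}$ in the second.

The subspaces $\G_j=Z_jH\subset H^2$ are closed, and $\G_1=\ker\check Z$. Since $x$ and $y$ are non-scalar, neither subspace contains a nonzero vector of $\C^2$. A bounded operator on $H$ that commutes with left multiplication by $\M_j$ preserves $\G_j$.

Splittings correspond to bases $w_1,w_2$ of $\C^2$ together with elements $\xi_j\in H_j$ such that
\begin{equation}\label{vector}
w_1+\xi_1w_2\in\G_1,\qquad w_2+\xi_2w_1\in\G_2.
\end{equation}
With $\ell_1,\ell_2$ the dual basis of row vectors, the correspondence is
\begin{equation}\label{dict}
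p_1(x)=\check Zw_2,\quad q_1(x)=-\check Zw_1,\quad p_2(y)=\ell_2Z_2,\quad q_2(y)=\ell_1Z_2.
\end{equation}
Indeed, (\ref{split}) comes from $1=w_1\ell_1+w_2\ell_2$. If the vectors in (\ref{vector}) are $Z_1\phi$ and $Z_2\psi$, applying $\ell_1$ and $\ell_2$ gives
\begin{equation}\label{inverses}
\phi=(\ell_1Z_1)^{-1}=\det(w_1,w_2)\,p_1(x)^{-1},\qquad\psi=p_2(y)^{-1},\qquad\xi_2=q_2(y)\psi,
\end{equation}
and applying $\check Z$ gives $q_1(x)=p_1(x)\xi_1$. Conversely, the left side of (\ref{split}) has a coefficient matrix of rank two. So in any splitting $p_j$ and $q_j$ are linearly independent, and (\ref{dict}) defines a basis satisfying (\ref{vector}).

\subsection{The $L^2$ resolvent}\label{resolvent.sec}

We abbreviate $p_1(x)^{-1}$ and $p_2(y)^{-1}$ to $p_1^{-1}$ and $p_2^{-1}$.

\begin{proof}[Proof of Points (2) and (3)]
Suppose there is a splitting with $V<1$. Each $p_j^{-1}$ is a linear combination of $1$ and $\xi_j$, so the terms of
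\[
r=\sum_{n\geq0}p_2^{-1}(\xi_1\xi_2)^np_1^{-1}
\]
are orthogonal, and the series converges in $H$. By (\ref{factor}), $(\lambda-a)r=1$. Moreover,
\begin{gather}
N_a(\lambda)=\frac{\|p_1^{-1}\|_2^2\,\|p_2^{-1}\|_2^2}{1-V},\label{norm}\\
Z_2r\check Z=(w_2+\xi_2w_1)\sum_{n\geq0}(\xi_1\xi_2)^n(\ell_2-\xi_1\ell_1).\label{idem}
\end{gather}
Thus $E[Z_2r\check Z]=w_2\ell_2$ is the idempotent with range $\C w_2$ and kernel $\C w_1$. This proves uniqueness.

If $r$ is bounded, applying $E_j$ to (\ref{idem}) shows that $\xi_j$, and hence $p_j^{-1}$, is bounded. Conversely, suppose both $p_j^{-1}$ are bounded. The product of two bounded, centered, free elements has spectral radius equal to the product of their $L^2$ norms \cite[Proposition 4.1]{HL}. Hence $1-\xi_1\xi_2$ is invertible, and so is $\lambda-a$. This proves Point (3).

It remains to construct a splitting when $r=(\lambda-a)^{-1}\in H$. Since $\lambda-a$ is injective, $\G_1\cap\G_2=0$. Also $\C^2\subset\G_1+\G_2$, because $v-Z_2r\check Zv\in\G_1$ for every $v\in\C^2$.

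Let $\K_j$ be the closed span of the words whose last letter is in $H_j$, so that $H=\C\oplus\K_1\oplus\K_2$. For $\{j,k\}=\{1,2\}$, the projection onto $\K_k$ commutes with the left action of $\M_j$. Let $W_j$ be the space of $w\in\C^2$ for which some $\zeta\in\K_j^2$ satisfies
\[
\zeta\in\G_k,\qquad w+\zeta\in\G_j.
\]
Such a $\zeta$ is unique, and we denote it by $\zeta_j(w)$.

If $w\in W_1\cap W_2$, then $w+\zeta_1(w)+\zeta_2(w)\in\G_1\cap\G_2$, so $w=0$. Next, write $v\in\C^2$ as $\eta_1+\eta_2$ with $\eta_j\in\G_j$. The $\K_1$-component of $\eta_1$ is minus that of $\eta_2$, so it lies in $\G_2$. Also, $\eta_1$ minus its $\K_2$-component lies in $\G_1$. Hence $E\eta_1\in W_1$, and likewise $E\eta_2\in W_2$. Therefore $\C^2=W_1\oplus W_2$.

Now $\K_1=(\C\oplus\K_2)\otimes H_1$. For $e\in H_1$, let $\pi_e:H\to\C\oplus\K_2$ be the adjoint of $\eta\mapsto\eta\otimes e$. This map commutes with the left action of $\M_2$. Its composition with the projection onto $\K_2$ commutes with the left action of $\M_1$. So for $w\in W_1$, the vector $\pi_e\zeta_1(w)=\pi_e(w+\zeta_1(w))$ lies in $\G_2$, and its $\K_2$-component lies in $\G_1$. In other words, it equals $v+\zeta_2(v)$ for some $v\in W_2$.

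If $W_2=0$, it follows that $\zeta_1=0$ and $\C^2=W_1\subset\G_1$, which is false. By symmetry, each $W_j$ is a line $\C w_j$. Letting $e$ vary, we obtain $\xi_j\in H_j$ with
\[
\zeta_j(w_j)=(w_k+\zeta_k(w_k))\otimes\xi_j.
\]
Applying $E_j$ to $w_j+\zeta_j(w_j)$ gives (\ref{vector}), so $\xi_j\neq0$. Finally, $\|\zeta_j(w_j)\|_2>\|\xi_j\|_2\|\zeta_k(w_k)\|_2$ for both $j$, which gives $V<1$.
\end{proof}

We record the resulting subordination formulas, which are analogues of those of Biane \cite{Biane}. The series for $r$ gives $E_1r=\tr[p_2^{-1}]\,p_1^{-1}$. Set $Y=y$ in (\ref{split}), multiply by $p_2^{-1}$, and take the trace. This yields
\begin{equation}\label{p1}
p_1(X)=\tr[(\lambda-X-y)p_2^{-1}]\qquad\text{or}\qquad p_1(X)=\tr[(\lambda-Xy)p_2^{-1}].
\end{equation}
Consequently, in the two cases,
\begin{equation}\label{subord}
E_1[(\lambda-x-y)^{-1}]=(\omega_1-x)^{-1},\qquad E_1[R_{xy}(\lambda)]=R_x(\omega_1).
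\end{equation}
Here $(\infty-x)^{-1}=0$, $R_x(0)=0$ and $R_x(\infty)=1$. The same formulas hold for $E_2$, $\omega_2$ and $y$.

\subsection{The Brown support}

A \textbf{weak splitting} is a solution of (\ref{vector}) with $V\leq1$, in which $w_1,w_2$ are unit vectors that may be parallel. For a positive definite $2\times2$ matrix $A$, put
\[
\Pi_j(A)=Z_j(Z_j^*AZ_j)^{-1}Z_j^*\in M_2(\M_j).
\]
An \textbf{equilibrium} at $\lambda$ is a pair of positive definite matrices $A_1,A_2$ such that
\begin{equation}\label{equil}
E\,\Pi_1(A_2)=E\,\Pi_2(A_1)=(A_1+A_2)^{-1}.
\end{equation}
We state five lemmas and deduce the rest of the theorem. The lemmas are proved in Section \ref{lemmas.sec}.

\begin{lemma}\label{alt.lem}
At each $\lambda\in\Lambda$ there is an equilibrium or a weak splitting.
\end{lemma}

\begin{lemma}\label{compact.lem}
The set $\mathcal P$ of $\lambda\in\Lambda$ admitting a weak splitting with $w_1,w_2$ parallel is countable and closed in $\Lambda$. Over a compact subset of $\Lambda\setminus\mathcal P$, the norms $\|\xi_j\|_2$ and $\|p_j^{-1}\|_2$ are uniformly bounded for all weak splittings.
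\end{lemma}

\begin{lemma}\label{curve.lem}
There are a finite set $F$ and a nonconstant rational function $\rho$ such that the following hold for $\lambda\in\Lambda$ outside $\mathcal C=F\cup\rho^{-1}(\mathbb R\cup\{\infty\})$.
\begin{enumerate}
\item[(i)] If $J\in M_2(\C)$ and $Z_1^*JZ_1=Z_2^*JZ_2=0$, then $J=0$.
\item[(ii)] Let $\mu\in M_2(\C)$ and $c\in\C$. If $\mu Z_1\phi\in\G_1$ and $(\mu+c\Gamma)Z_2\psi\in\G_2$ for some injective $\phi,\psi\in H$, then $c=0$ and $\mu$ is scalar.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{density.lem}
If there is an equilibrium at $\lambda_0\in\Lambda\setminus\mathcal C$, then $\Br_a$ has a smooth, strictly positive density near $\lambda_0$.
\end{lemma}

\begin{lemma}\label{strict.lem}
Suppose that every point of an open set $U'\subset\Lambda\setminus(\mathcal C\cup\mathcal P)$ admits a weak splitting. Then this splitting is unique up to scaling, and $V$ is a continuous subharmonic function on $U'$ with $V<1$.
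\end{lemma}

\begin{proof}[Proof of Points (1) and (4)]
Let $U=\C\setminus\supp\Br_a$. By Lemmas \ref{alt.lem} and \ref{density.lem}, Lemma \ref{strict.lem} applies to $U'=(U\cap\Lambda)\setminus(\mathcal C\cup\mathcal P)$. By (\ref{norm}) and Lemma \ref{compact.lem}, each point of $(U\cap\Lambda)\setminus\mathcal P$ has a neighborhood on which
\[
N_a\leq\frac{C}{1-V}\qquad\text{off }\mathcal C.
\]
In particular, $N_a$ is locally bounded on $U'$.

Now take a point of $U\cap\Lambda\cap\mathcal C$ that is not in $\mathcal P\cup F$ and is not a pole or critical point of $\rho$. Near it, $\rho$ is a conformal coordinate in which $\mathcal C$ is the real axis. On each of the two adjacent half-disks, $1-V$ is positive and superharmonic. Comparison with a Green function gives $1-V\geq c|\operatorname{Im}\rho|$ near the point. Hence $N_a^{1/2}$ is integrable there, and $N_a$ is bounded near the point by Lemma \ref{sub.lem}.

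So $U\cap\sigma_2(a)$ is countable. Every point of $U$ is then the center of a closed disk in $U$ whose boundary misses $\sigma_2(a)$. By compactness, $N_a$ is bounded on that boundary. Lemma \ref{sub.lem} now gives $U\cap\sigma_2(a)=\varnothing$, which proves Point (1).

By Lemma \ref{holo.lem}, the idempotent $E[Z_2r\check Z]=w_2\ell_2$ is holomorphic on $U\cap\Lambda$. Its range and kernel determine $\omega_1$ and $\omega_2$ through (\ref{dict}), so these are holomorphic too. The formula for $\sigma(a)$ follows from Point (3). Finally, a nonconstant $\omega_1$ is an open map, and $N_x$ is finite on its image. By Theorem \ref{zhong.thm}, that image misses $\supp\Br_x$.
\end{proof}

\subsection{Proofs of the lemmas}\label{lemmas.sec}

By compactness, the distance from a unit vector of $\C^2$ to $\G_j$ is bounded below, locally uniformly in $\lambda$.

The operator $A^{1/2}\Pi_j(A)A^{1/2}$ is the orthogonal projection onto $A^{1/2}\G_j$. Its expectation is a matrix between $0$ and $1$ of trace one. This matrix does not have the eigenvalue $1$, since $\G_j\cap\C^2=0$. Its eigenvalues are therefore $u$ and $1-u$ for some $0<u<1$. It follows that
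\[
h_j(A)=(E\,\Pi_j(A))^{-1}-A
\]
is positive definite, with $\det h_j(A)=\det A$. The equilibrium equations say that $h_1(A_2)=A_1$ and $h_2(A_1)=A_2$.

\begin{proof}[Proof of Lemma \ref{alt.lem}]
For $v\in\C^2$, put $\zeta=\Pi_j(A)(E\,\Pi_j(A))^{-1}v-v$. Since $\Pi_jA\Pi_j=\Pi_j$, we have
\begin{equation}\label{energy}
\zeta\in H_j^2,\qquad v+\zeta\in\G_j,\qquad E[\zeta^*A\zeta]=v^*h_j(A)v.
\end{equation}

Suppose there is no equilibrium. Then $X\mapsto\log h_2(h_1(e^X))$ is a continuous map on traceless Hermitian matrices with no fixed point. Compose it with the radial retraction onto the ball of radius $n$ and apply Brouwer's theorem. We obtain $X$ with $\|X\|=n$ and $h_2(h_1(e^X))=e^{\kappa X}$ for some $\kappa>1$.

Put $A_2=e^X$ and $A_1=h_1(A_2)$. Let $\delta_j\leq1$ be the smaller eigenvalue of $A_j$, with unit eigenvector $w_j$. The other eigenvalue is $1/\delta_j$, and $\delta_2=e^{-n}$. Let $w_j^\perp$ be a unit vector orthogonal to $w_j$. By (\ref{energy}), there are $\xi_j,\eta_j\in H_j$ with
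\begin{align*}
w_1+\xi_1w_2+\eta_1w_2^\perp&\in\G_1,&\delta_2\|\xi_1\|_2^2+\delta_2^{-1}\|\eta_1\|_2^2&=\delta_1,\\
w_2+\xi_2w_1+\eta_2w_1^\perp&\in\G_2,&\delta_1\|\xi_2\|_2^2+\delta_1^{-1}\|\eta_2\|_2^2&=\delta_2^\kappa\leq\delta_2.
\end{align*}
Thus $\|\eta_j\|_2^2\leq e^{-n}$ and $\|\xi_1\|_2\|\xi_2\|_2\leq1$. For large $n$, both norms $\|\xi_j\|_2$ are bounded below, and hence also above. A weak limit along a subsequence is a weak splitting.
\end{proof}

\begin{proof}[Proof of Lemma \ref{compact.lem}]
In a weak splitting, the norms $\|\xi_j\|_2$ are bounded below, and hence above, locally uniformly in $\lambda$. So if $\lambda_n\to\lambda\in\Lambda$, any weak splittings at the points $\lambda_n$ have a subsequence converging, weakly in the $\xi_j$, to a weak splitting at $\lambda$. It follows that $\mathcal P$ is closed, and that $|\det(w_1,w_2)|$ is bounded below over compact subsets of $\Lambda\setminus\mathcal P$. The bounds now follow from (\ref{inverses}).

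If $w_1$ and $w_2$ are parallel, then (\ref{vector}) shows that $\G_1$ and $\G_2$ each contain $w_1$ times a nonzero element of $H$. So $w_1$ is proportional both to $Z_1$ evaluated at an eigenvalue of $x$ and to $Z_2$ evaluated at an eigenvalue of $y$. Then $\lambda$ is the sum, or the product, of these eigenvalues. Eigenvalues are atoms of the Brown measure, so $\mathcal P$ is countable.
\end{proof}

\begin{proof}[Proof of Lemma \ref{curve.lem}]
(i) Suppose a nonzero $J$ exists for some $\lambda$. Taking its real or imaginary part, we may assume it is Hermitian. The relation $Z_1^*JZ_1=0$ says that an affine image of $x$ is self-adjoint or an isometry. An isometry in $\mathcal A$ is unitary, so $x$ is normal. The same argument applies to $y$.

Fix, independently of $\lambda$, points $x_1\neq x_2$ of $\sigma(x)$ and $y_1\neq y_2$ of $\sigma(y)$. Evaluating $Z_1$ and $Z_2$ at these points gives four null vectors of $J$. They lie on a circle in the projective line, so their cross ratio is real or infinite. Put $c_{jk}=x_j+y_k$ or $c_{jk}=x_jy_k$. Unless $\lambda$ is one of the $c_{jk}$, the cross ratio is
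\[
\rho(\lambda)=\frac{(\lambda-c_{11})(\lambda-c_{22})}{(\lambda-c_{12})(\lambda-c_{21})}.
\]
The numerator and denominator are monic, and they are different because $(x_1-x_2)(y_1-y_2)\neq0$. So $\rho$ is nonconstant. We put the $c_{jk}$ in $F$. If $x$ or $y$ is not normal, (i) always holds, and any $\rho$ will do.

(ii) Consider the quadratic form $q_\mu(v)=\det(v,\mu v)$, which vanishes identically only for scalar $\mu$. The hypothesis gives $q_\mu(Z_1)=0$ and $(q_\mu+cq_\Gamma)(Z_2)=0$. Here $q_\Gamma(1,z)$ equals $1$ or $z/\lambda$, and $q_\Gamma(Z_j)\neq0$ for both $j$. So the conclusion holds if either $q_\mu$ or $q_\mu+cq_\Gamma$ is the zero form.

Otherwise, $x$ and $y$ have quadratic minimal polynomials $z^2+\alpha_jz+\beta_j$, for $j=1,2$. Then $q_\mu(1,z)$ is a nonzero multiple of $z^2+\alpha_1z+\beta_1$, and $(q_\mu+cq_\Gamma)(1,z)$ is a nonzero multiple of
\[
(\lambda-z)^2+\alpha_2(\lambda-z)+\beta_2\qquad\text{or}\qquad\lambda^2+\alpha_2\lambda z+\beta_2z^2.
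\]
Comparing the two coefficients not affected by $q_\Gamma$ gives $2\lambda=-\alpha_1-\alpha_2$ or $\lambda^2=\beta_1\beta_2$. We add these values of $\lambda$ to $F$.
\end{proof}

The proof of Lemma \ref{density.lem} rests on a formula for the log potential.

\begin{lemma}\label{det.lem}
If $(A_1,A_2)$ is an equilibrium at $\lambda$, then
\begin{equation}\label{potential}
s(\lambda)=\tr[\log(Z_1^*A_2Z_1)]+\tr[\log(Z_2^*A_1Z_2)]-\log\det(A_1+A_2).
\end{equation}
\end{lemma}

\begin{proof}
Write $K=A_1+A_2$, $\Pi_1=\Pi_1(A_2)$, $\Pi_2=\Pi_2(A_1)$, $n_1=Z_1^*A_2Z_1$ and $n_2=Z_2^*A_1Z_2$. The matrices $B_j=K^{1/2}\Pi_jK^{1/2}-1$ are self-adjoint and have centered entries. With $W=B_1B_2$ and $\mathbf Z=(Z_1\ \ Z_2)$,
\[
K^{-1/2}(1-W)K^{-1/2}=\Pi_1+\Pi_2-\Pi_1K\Pi_2
=\mathbf Z\begin{pmatrix}n_1^{-1}&-n_1^{-1}Z_1^*KZ_2n_2^{-1}\\0&n_2^{-1}\end{pmatrix}\mathbf Z^*.
\]
A row operation makes $\mathbf Z$ triangular, with diagonal entries $1$ and $\lambda-a$. Taking Fuglede--Kadison determinants, we see that it suffices to prove that $1-W$ has determinant one.

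Put $C_j=K^{-1/2}A_jK^{-1/2}$. By (\ref{equil}), $E[B_1C_2B_1]=C_1$ and $E[B_2C_1B_2]=C_2$. Freeness then gives $E[(W^n)^*C_2W^n]=C_2$ and $E[W^n]=0$ for $n\geq1$. So $\sum z^{-n-1}W^n$ converges in $L^2$ for $|z|>1$, and $\Br_W$ is supported in the closed unit disk by Theorem \ref{zhong.thm}. Its holomorphic moments of positive order vanish, so
\[
\int\log|1-\kappa z|\,d\Br_W(z)=0,\qquad0<\kappa<1.
\]
By Fatou's lemma, $\log|1-z|$ is integrable. Since $|1-\kappa z|\geq|1-z|/2$ on the disk, dominated convergence gives the same identity at $\kappa=1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{density.lem}]
\emph{Step 1: normalization.} Consider a constant change of basis
\[
Z_j\mapsto MZ_j,\qquad A_j\mapsto(M^*)^{-1}A_jM^{-1},\qquad\Gamma\mapsto M\Gamma M^{-1}.
\]
It preserves (\ref{equil}) and the conclusions of Lemma \ref{curve.lem}, and it changes the right side of (\ref{potential}) by a constant. We may thus assume that $A_1+A_2=1$ at $\lambda_0$. Since $\det A_1=\det A_2=:\delta$, we get $\Tr A_1=1$ and $A_1A_2=A_2A_1=\delta$.

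Give $M_2(\C)$ the inner product $\langle\alpha,\beta\rangle=\Tr(\alpha^*\beta)$. Let $\mathsf L_j$ and $\mathsf R_j$ be left and right multiplication by $A_j$. These are commuting positive operators with $\mathsf L_1\mathsf L_2=\mathsf R_1\mathsf R_2=\delta$. For $\{j,k\}=\{1,2\}$, write $\Pi_j=\Pi_j(A_k)$ and $B_j=\Pi_j-1$, and define the self-adjoint operators
\[
\Phi_j\beta=E[B_j\beta B_j],\qquad Q_j=\mathsf R_j\mathsf R_k^{-1}-\Phi_j,\qquad D_j=(\mathsf L_j+\mathsf R_j)\mathsf R_k^{-1}.
\]

\emph{Step 2: two inequalities.} We have $E\,\Pi_j=1$, $\Phi_jA_k=A_j$ and $\mathsf L_j\mathsf R_k^{-1}=\mathsf L_k^{-1}\mathsf R_j$. Expanding the right-hand sides below, we find
\begin{align*}
\langle\beta,Q_j\beta\rangle&=\Tr E\bigl[\beta^*\Pi_j\beta\,(A_k^{-1}-\Pi_j)\bigr],\\
2\langle\beta,(D_j-Q_j)\beta\rangle&=\bigl\|A_k^{-1/2}(A_kB_j\beta+\beta B_jA_k)A_k^{-1/2}\bigr\|_2^2,
\end{align*}
where the norm is taken with respect to $\Tr E$. Since $0\leq\Pi_j\leq A_k^{-1}$, it follows that $0\leq Q_j\leq D_j$. Moreover,
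\begin{align}
Q_j\beta=0&\implies A_k^{-1}\beta^*Z_j\in\G_j,\label{ker1}\\
(D_j-Q_j)\beta=0&\implies Z_j^*(A_j\beta+\beta A_j)Z_j=0.\label{ker2}
\end{align}
For (\ref{ker1}), multiply $(A_k^{-1}-\Pi_j)\beta^*\Pi_j=0$ on the right by $A_kZ_j$. For (\ref{ker2}), use $B_jA_kZ_j=A_jZ_j$ and its adjoint.

\emph{Step 3: the linearized equations.} Let $C=c\Gamma$ with $c\in\{0,1\}$, and suppose $\alpha_1,\alpha_2\in M_2(\C)$ satisfy
\begin{equation}\label{linear}
\Phi_1\alpha_2=\alpha_1,\qquad\Phi_2(\alpha_1+C^*A_1)=\alpha_2+C^*A_2.
\end{equation}
Put $m=\alpha_1A_2-\alpha_2A_1$. We claim that $\Tr(Cm)\geq0$, with equality only if $c=0$ and $\alpha_2\in\C A_2$.

Set $\beta_1=\alpha_2$ and $\beta_2=\alpha_1+C^*A_1$. Then
\[
m=-\mathsf R_2Q_1\beta_1=\mathsf R_1Q_2\beta_2,\qquad C^*=\mathsf R_1^{-1}\beta_2-\mathsf R_2^{-1}\beta_1-m/\delta.
\]
Hence
\[
\Tr(Cm)=\langle\beta_1,Q_1\beta_1\rangle+\langle\beta_2,Q_2\beta_2\rangle-\langle m,m\rangle/\delta.
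\]
Put $\nu_j=D_j^{-1}Q_j\beta_j=(-1)^j(\mathsf L_j+\mathsf R_j)^{-1}m$. Completing the square gives
\[
\langle\beta_j,Q_j\beta_j\rangle=\langle\nu_j,D_j\nu_j\rangle+\langle\beta_j-\nu_j,Q_j(\beta_j-\nu_j)\rangle+\langle\nu_j,(D_j-Q_j)\nu_j\rangle.
\]
The first term on the right is $\delta^{-1}\langle m,\mathsf R_j(\mathsf L_j+\mathsf R_j)^{-1}m\rangle$. Because $\mathsf R_2(\mathsf L_2+\mathsf R_2)^{-1}=\mathsf L_1(\mathsf L_1+\mathsf R_1)^{-1}$, these terms for $j=1,2$ add up to $\langle m,m\rangle/\delta$. Therefore
\[
\Tr(Cm)=\sum_{j=1}^2\Bigl(\langle\beta_j-\nu_j,Q_j(\beta_j-\nu_j)\rangle+\langle\nu_j,(D_j-Q_j)\nu_j\rangle\Bigr)\geq0.
\]

Suppose this sum vanishes. Then (\ref{ker2}) gives $Z_j^*mZ_j=0$ for both $j$, so $m=0$ by Lemma \ref{curve.lem}(i). Thus $Q_j\beta_j=0$, and $\alpha_j=\mu A_j$ for a single matrix $\mu$. By (\ref{ker1}), $\mu^*Z_1\in\G_1$ and $(\mu^*+C)Z_2\in\G_2$. Lemma \ref{curve.lem}(ii) now proves the claim.

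\emph{Step 4: the density.} The derivative of $h_j$ at $A_k$ is $\Phi_j$. By the claim with $c=0$, the only fixed vectors of $\Phi_2\Phi_1$ are multiples of $A_2$. These are transverse to the manifold $\{\det A=\delta\}$, which $h_2\circ h_1$ preserves. The implicit function theorem therefore gives a smooth family of equilibria for $\lambda$ near $\lambda_0$.

Equations (\ref{equil}) say that the right side of (\ref{potential}) is stationary in $(A_1,A_2)$. Hence
\[
\partial_\lambda s=\Tr\bigl(\Gamma(A_1+A_2)^{-1}A_1\bigr).
\]
Let $\alpha_j=\partial_{\bar\lambda}A_j$ at $\lambda_0$. At that point,
\[
\partial_{\bar\lambda}\Pi_1=-\Pi_1\alpha_2\Pi_1,\qquad\partial_{\bar\lambda}\Pi_2=\Pi_2\Gamma^*-\Pi_2(\alpha_1+\Gamma^*A_1)\Pi_2.
\]
Differentiating (\ref{equil}) therefore gives (\ref{linear}) with $c=1$. Since $\Gamma$ is holomorphic,
\[
\partial_{\bar\lambda}\partial_\lambda s=\Tr\bigl(\Gamma(\alpha_1A_2-\alpha_2A_1)\bigr)=\Tr(\Gamma m)>0.\qedhere
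\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{strict.lem}]
Take weak splittings at $\lambda$ and $\lambda'$ in $U'$, marking the second with primes. For $\zeta,\zeta'\in H^2$, put $[\zeta,\zeta']=\tr[\zeta_1\zeta_2'-\zeta_2\zeta_1']$. This form vanishes on $Z_1\phi,Z_1\phi'$ when $\phi$ commutes with $x$, and similarly for $Z_2$ and $y$. Let $M$ be the scalar matrix with $MZ_2(\lambda')=Z_2(\lambda)$. It is holomorphic in $\lambda'$ and equals $1$ at $\lambda'=\lambda$. With $\kappa_j=\tr[\xi_j\xi_j']$, (\ref{vector}) and (\ref{inverses}) give
\begin{equation}\label{wronskian}
[w_1,w_1']+\kappa_1[w_2,w_2']=0,\qquad[w_2,Mw_2']+\kappa_2[w_1,Mw_1']=0.
\end{equation}

We claim that $\kappa_1\kappa_2\neq1$ when $\lambda'=\lambda$. Otherwise equality holds in the Cauchy--Schwarz inequality, so $\xi_j'=c_j\xi_j^*$ with $c_1c_2=1$. Now $\xi_1=(\ell_2Z_1)(\ell_1Z_1)^{-1}$ and $\xi_2=(\ell_1Z_2)(\ell_2Z_2)^{-1}$, and likewise with primes. Clearing denominators shows that the nonzero matrix
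\[
J=\ell_1^*\ell_2'-c_1\ell_2^*\ell_1'
\]
satisfies $Z_j^*JZ_j=0$ for both $j$. This contradicts Lemma \ref{curve.lem}(i).

For $\lambda'=\lambda$, (\ref{wronskian}) now gives $[w_j,w_j']=0$, which is uniqueness. By uniqueness and the compactness in the proof of Lemma \ref{compact.lem}, the lines $\C w_j$ depend continuously on $\lambda$. Normalize $w_j'=w_j+d_j(\lambda')w_j^\perp$ for $\lambda'$ near $\lambda$. Then $\xi_j'\to\xi_j$ weakly, so $\kappa_1\kappa_2\to\tr[\xi_1^2]\tr[\xi_2^2]$, and this limit is not $1$ by the claim. Solving (\ref{wronskian}) for $[w_j,w_j']$ shows that $d_j(\lambda')/(\lambda'-\lambda)$ converges.

Thus the lines $\C w_j$ are holomorphic in $\lambda$, and we may choose $w_j(\lambda)$ holomorphic locally. By Lemma \ref{holo.lem}, $\phi$, $\psi$ and the $\xi_j$ are holomorphic too. So $\xi_1\otimes\xi_2$ is a holomorphic Hilbert-space-valued function, and its squared norm $V\leq1$ is continuous and subharmonic.

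Suppose $V=1$ at some point. By the maximum modulus principle, $\xi_1\otimes\xi_2$ is constant nearby. After rescaling $w_2$ holomorphically, both $\xi_j$ are constant. Let $\mu$ be the matrix with $\partial_\lambda w_j=\mu w_j$ for $j=1,2$. Differentiating (\ref{vector}) gives
\[
\mu Z_1\phi=Z_1\partial_\lambda\phi,\qquad(\mu-\Gamma)Z_2\psi=Z_2\partial_\lambda\psi.
\]
This contradicts Lemma \ref{curve.lem}(ii).
\end{proof}

\section{Additive case}

\begin{proof}[Proof of Theorem \ref{add.thm}]
Let $U$ be a component of the complement of $\supp\Br_{x+y}$. By symmetry, it is enough to show that $\omega_1(U)$ misses $\sigma(x)$. If $\omega_1$ is nonconstant, this follows from Theorem \ref{main.thm}(4).

Suppose instead that $\omega_1\equiv c\in\sigma(x)$. Then $N_x(c)<\infty$, so $x$ is not $L^2$-regular, and by (a), $G_y$ is not flat. Since $p_1$ has degree one and root $c$, (\ref{p1}) gives
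\[
\tr[p_2^{-1}]\neq0,\qquad\lambda=c+\frac{\tr[yp_2^{-1}]}{\tr[p_2^{-1}]}.
\]
The last expression depends only on $\omega_2$. So $\omega_2$ is nonconstant, and $\omega_2(U)$ is an open set missing $\sigma(y)$. By (\ref{subord}), $G_y$ equals the constant $\tr[(c-x)^{-1}]$ on this set. The constant is nonzero because $\tr[p_2^{-1}]\neq0$. Hence $G_y$ is flat, a contradiction.

For the last assertion, the spectrum of a normal element equals its Brown support, and a compact subset of a line has connected complement. If $x$ or $y$ is scalar, then $x+iy$ is itself normal.
\end{proof}

\section{Multiplicative case}

Write $b=b_1\cdots b_n$, where the increments $b_k=b(\frac{k-1}n)^{-1}b(\frac kn)$ are free and identically distributed. We take the whole process to be free from $x$. Put $d=b_1-1$. The stochastic integral of an adapted process $u$ against a semicircular Brownian motion has norm at most $2\sqrt2(\int\|u\|^2dr)^{1/2}$ \cite[Theorem 3.2.1]{BS}. So (\ref{sde}) gives $d=iw(1/n)+O(1/n)$ in norm. Also $\tr[b_1]=e^{-\gamma/2n}$. Thus $\|d\|=O(n^{-1/2})$ and, up to errors $O(n^{-3/2})$,
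\begin{equation}\label{moments}
\tr[d]=-\frac\gamma{2n},\qquad\tr[d^2]=-\frac\gamma n,\qquad\tr[d^*d]=\frac tn.
\end{equation}
The partial products $b_1\cdots b_k$ and $x_k=xb_1\cdots b_k$ are non-scalar.

We need two lemmas, whose proofs come at the end of the section.

\begin{lemma}\label{breg.lem}
The element $b$ is $L^2$-regular.
\end{lemma}

\begin{lemma}\label{flow.lem}
For the pair $(x,b)$, the map $\omega_1$ is a bijection from $\{\lambda\neq0\mid N_{xb}(\lambda)<\infty\}$ onto $\mathcal T_t$, with inverse $f_\gamma$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{mult.thm}]
The injectivity of $f_\gamma$ and the description of $\sigma(xb)$ follow from the two lemmas and Theorem \ref{main.thm}(3).

Let $z\neq0$ lie outside $\overline\Sigma_t$, so that $T\geq t$ near $z$. We have
\[
\frac1T=\int_0^1e^{\varphi_v}\,dv,\qquad\varphi_v=v\log\|R_x\|_2^2+(1-v)\log\|R_x-1\|_2^2.
\]
Hence $\|R_x\|_2\leq1+t^{-1/2}$ near $z$, and $R_x$ is holomorphic there by Lemma \ref{holo.lem}. Each $\varphi_v$ is then smooth and subharmonic, and $\Delta e^{\varphi_v}\geq e^{\varphi_v}|\nabla\varphi_v|^2$. If $T(z)=t$, the subharmonic function $1/T$ has a local maximum at $z$, so it is locally constant. Then every $\nabla\varphi_v$ vanishes, so $\|R_x\|_2$ is locally constant. This forces $R_x$ to be locally constant, which is false. Thus $T(z)>t$, proving Point (1).

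Near such a $z$, the map $f_\gamma$ is holomorphic and injective, hence open. So $N_{xb}$ is finite near $f_\gamma(z)$, and $f_\gamma(z)\notin\supp\Br_{xb}$ by Theorem \ref{zhong.thm}. Conversely, let $\lambda\neq0$ lie outside $\supp\Br_{xb}$. By Theorem \ref{main.thm} and Lemma \ref{flow.lem}, $\omega_1$ is holomorphic and injective near $\lambda$. So $\omega_1(\lambda)$ is interior to $\mathcal T_t$, and hence outside $\overline\Sigma_t$. This proves Point (2).

Theorem \ref{main.thm}(4) also gives $\omega_1(\lambda)\notin\supp\Br_x$. Under the hypothesis of Point (3), it follows that $\lambda\notin\sigma(xb)$. If $0$ were in the spectrum of $xb$ but not in its Brown support, it would therefore be isolated in the spectrum. This is excluded by Lemma \ref{holo.lem} and Theorem \ref{main.thm}(1).
\end{proof}

\begin{proof}[Proof of Lemma \ref{breg.lem}]
For invertible $y$, let $\kappa(y)$ be the infimum of $\|R_y(\omega)\|_2$ over $\omega\in\sigma(y)$, the norm being $\infty$ where $N_y=\infty$. By Theorem \ref{main.thm}(3) and (\ref{subord}), $\kappa(y_1y_2)\geq\min_j\kappa(y_j)$ for free, invertible, non-scalar $y_1,y_2$. For $\omega\in\sigma(b_1)$, we have $|\omega|\geq1-\|d\|$ and $\|\omega-b_1\|\leq2\|d\|$. Hence
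\[
\kappa(b)\geq\kappa(b_1)\geq\frac{1-\|d\|}{2\|d\|},
\]
which tends to infinity with $n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{flow.lem}]
We first analyze one factor $y=b_k$. Fix $K\geq1$ and take $n$ large. Implied constants depend only on $K$, $t$ and $\gamma$ until stated otherwise.

For $|\theta|\leq K$ and $m=1+O(n^{-1/2})$, put
\[
e=y/m-1,\qquad\chi=e(1+(1-\theta)e)^{-1}=e-(1-\theta)e^2+O(n^{-3/2}).
\]
Then $\tr[\chi]=1-m+O(1/n)$. By Rouch\'e's theorem, $\tr[\chi]=0$ for some $m$ with $|m-1|<n^{-1/2}$. Whenever $\tr[\chi]=0$, (\ref{moments}) gives
\begin{equation}\label{step}
m=1+\frac\gamma n\Bigl(\frac12-\theta\Bigr)+O(n^{-3/2}),\qquad\nu:=\|\chi\|_2^2=\frac tn+O(n^{-3/2}).
\end{equation}

\emph{Forward step.} Suppose $z\neq0$ and $R=R_{x_{k-1}}(z)$ satisfies $\|R\|_2\leq K$. Put $\theta=\tr[R]$ and $u=\|R-\theta\|_2^2$, and choose $m$ with $\tr[\chi]=0$. The identity
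\begin{equation}\label{onestep}
zm-XY=m(z-X)\Bigl(1+(1-\theta)\Bigl(\frac Ym-1\Bigr)\Bigr)-m\bigl(z-\theta(z-X)\bigr)\Bigl(\frac Ym-1\Bigr)
\end{equation}
is a splitting for $(x_{k-1},y)$ at $zm$. It has $\omega_1=z$, $\xi_1=R-\theta$ and $\xi_2=\chi$, so $V=u\nu<1$. By (\ref{subord}), $R'=R_{x_k}(zm)$ again has trace $\theta$. Since $p_2^{-1}=1-(1-\theta)\chi$, (\ref{norm}) shows that $u'=\|R'-\theta\|_2^2$ satisfies
\begin{equation}\label{euler}
u'=u+\frac{\nu P(u)}{1-u\nu},\qquad P(u)=(|\theta|^2+u)(|\theta-1|^2+u).
\end{equation}

\emph{Backward step.} Suppose $\lambda\neq0$ and $\|R_{x_k}(\lambda)\|_2\leq K$, and consider the splitting for $(x_{k-1},y)$ at $\lambda$. By (\ref{subord}), $\|R_y(\omega_2)\|_2\leq K$, which keeps $\omega_2$ a fixed distance from $1$. We may therefore normalize $p_2(1)=1$, and then $p_2^{-1}=1+O(n^{-1/2})$. The root of $q_2$ is
\[
m=\frac{\tr[yp_2^{-1}]}{\tr[p_2^{-1}]}=1+O(n^{-1/2}).
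\]
Setting $Y=m$ in (\ref{split}) shows that $z=\omega_1=\lambda/m$ is finite and nonzero. Up to scaling, $z$ determines $p_1$ and $q_1$, and these determine $p_2$ and $q_2$. So the splitting is (\ref{onestep}), and (\ref{step}) and (\ref{euler}) hold.

\emph{Iteration.} Consider a chain $z=z_0,\dots,z_k$ of such steps, with corresponding values $u_0,\dots,u_k$. The number $\theta$ is constant along the chain, and the $u_j$ increase from $u_0>0$. Put $I(u)=\int_u^\infty dv/P(v)$, so that $I(u_0)=T(z)$. With constants now also depending on $u_0$, (\ref{step}) and (\ref{euler}) give
\begin{equation}\label{chain}
I(u_k)=T(z)-\frac{kt}n+O(n^{-1/2}),\qquad z_n=f_\gamma(z)\bigl(1+O(n^{-1/2})\bigr),
\end{equation}
the second formula applying when $k=n$. Apply (\ref{subord}) at the $j$th step with $\M_1=W^*(x,b_1,\dots,b_{j-1})$. This shows that the conditional expectation of $R_{xb}(z_n)$ onto $W^*(x)$ is $R_x(z)$. Since $R_x(\omega)$ determines $\omega$, we get $z=\omega_1(z_n)$ for the pair $(x,b)$.

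Now let $\lambda\neq0$ with $N_{xb}(\lambda)<\infty$. Start from $z_n=\lambda$ and go backward. The norms do not increase, by (\ref{subord}), so a single $K$ serves for all steps. Both $z=\omega_1(\lambda)$ and $u_n$ are independent of $n$. Letting $n\to\infty$ in (\ref{chain}) gives $\lambda=f_\gamma(z)$ and $T(z)-t=I(u_n)>0$.

Conversely, let $z\in\mathcal T_t$. Choose $\bar u$ with $I(\bar u)<T(z)-t$, and take $K^2=1+|\theta|^2+\bar u$. For large $n$, induction using (\ref{chain}) gives $u_k<\bar u$ at every step, so all $n$ forward steps can be made. Then $z_n\to\lambda=f_\gamma(z)$, and $\|R_{xb}(z_n)\|_2\leq K$. A weak limit point of $R_{xb}(z_n)$ solves $(\lambda-xb)R=\lambda$ and has conditional expectation $R_x(z)$. Hence $N_{xb}(\lambda)<\infty$ and $\omega_1(\lambda)=z$.
\end{proof}

\end{document}
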